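\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cj}{{\mathbb J}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\LOS}{{\mathcal L}^{OS}_d({\mathbf F})}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\e}{{\mathrm e}}

\title[Maximum entropy of order statistics: a short proof]{Maximum entropy of order statistics with given marginals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butucea, Delmas, Dutfoy and Fischer determined which ordered random vector with prescribed one-dimensional marginals has the largest entropy. We give a short self-contained proof of their theorem, in any dimension and with no restriction on the supports. It rests on the observation that the exponent in their density has the same mean under every admissible distribution with a density. This yields an exact formula for the entropy of any such distribution. The finiteness criterion, the maximal value and the uniqueness of the maximizer are all read off from this formula. No copula, duality theorem or truncation is needed.
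\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vector of order statistics is a random vector $X=(X_1,\ldots,X_d)$ such that a.s.\ $X_1\le\cdots\le X_d$. Such vectors usually come from sorting a sample, see David and Nagaraja~\cite{DN}, but one may instead prescribe the cumulative distribution function (cdf) $\bF_i$ of each $X_i$. This is possible exactly when $\bF=(\bF_i,\,1\le i\le d)$ satisfies:
\begin{equation}\label{eq:order}
\bF_1\ge \bF_2\ge\cdots\ge\bF_d .
\end{equation}
The dependence structures compatible with these constraints are studied by Lebrun and Dutfoy~\cite{LD} and by Arnold, Molchanov and Ziegel~\cite{AMZ}. For $d=2$, Kellerer~\cite{Ke} proved, under a strengthening of \eqref{eq:order}, that exactly one distribution with marginals $\bF$ is the restriction of a product measure to $\{x_1\le x_2\}$, and gave a formula for it.

We are concerned with the differential entropy, which is $H(F)=-\int f\log f$ for a cdf $F$ with density $f$, and $H(F)=-\infty$ for a cdf without density. Its maximum over order statistics with marginals $\bF$ was found by Butucea, Delmas, Dutfoy and Fischer~\cite{BDDF}. They transfer the problem to symmetric copulas and use results of Jaworski and Rychlik~\cite{JR}, the duality theory of Borwein, Lewis and Nussbaum~\cite{BLN}, and a closedness theorem of R\"uschendorf and Thomsen~\cite{RT}. The case of infinite entropy is reduced to their earlier work~\cite{BDDF15} on diagonal sections, on which the bivariate result of \cite{AMZ} also relies. Di Marino and Louet~\cite[Section~5]{DL} give a self-contained solution for two compactly supported marginals, with the entropy taken relative to the product of the marginals. They construct the two factors of the optimal density, separate their logarithms and integrate by parts. Ley~\cite{Ley} adapts their result and combines it with Kellerer's to treat two general marginals.

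The answer involves the following quantity, where $|\log 0|=+\infty$:
\[
\cj(\bF)=\sum_{i=2}^d\int_\R \bF_i(dt)\,\bigl|\log\bigl(\bF_{i-1}(t)-\bF_i(t)\bigr)\bigr|\in[0,+\infty].
\]
The entropies $H(\bF_i)$ are understood to be well defined in $[-\infty,+\infty)$. This is implicit in the statement of \cite{BDDF}, both parts of which fail if the value $+\infty$ is allowed, see Remark~\ref{rem:infty}. Our purpose is to give a short proof of the main result of that paper, \cite[Theorem~5.4]{BDDF}, which is Theorem~\ref{theo:main} below.

\begin{theo*}[Butucea, Delmas, Dutfoy and Fischer]
Let $\bF_1,\ldots,\bF_d$ be cdf's on $\R$ for which \eqref{eq:order} holds.
\begin{itemize}
\item[(a)] Suppose that $\cj(\bF)=+\infty$ or that some $H(\bF_i)$ equals $-\infty$. Then every cdf of order statistics with marginals $\bF$ has entropy $-\infty$.
\item[(b)] Otherwise, the entropy has exactly one maximizer $F_\bF$ among these cdf's. The maximum is finite and equal to:
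\[
H(F_\bF)=d-1+\sum_{i=1}^d H(\bF_i)-\cj(\bF).
\]
With $\ff_i$ the density of $\bF_i$ and $\ell_i=\ff_i/(\bF_{i-1}-\bF_i)$, the density of $F_\bF$ is:
\[
f_\bF(x)=\ff_1(x_1)\prod_{i=2}^d \ell_i(x_i)\exp\left(-\int_{x_{i-1}}^{x_i}\ell_i(s)\,ds\right)\ind_{L^\bF}(x).
\]
Here $L^\bF$ consists of the points $x_1\le\cdots\le x_d$ such that $\bF_{i-1}>\bF_i$ on $(x_{i-1},x_i)$ for $2\le i\le d$.
\end{itemize}
\end{theo*}

\begin{ex*}
Let $\theta_1<\cdots<\theta_d$ and $\ff_i(t)=\e^{\theta_i-t}\ind_{\{t>\theta_i\}}$. Then $\ell_i=\lambda_i\ind_{(\theta_i,+\infty)}$, with $1/\lambda_i=1-\e^{\theta_{i-1}-\theta_i}$. For a vector of order statistics $X$ with these marginals, the integral of $\ell_i$ from $X_{i-1}$ to $X_i$ is:
\[
Z_i=\lambda_i\bigl(X_i-\max(X_{i-1},\theta_i)\bigr).
\]
It is non-negative and has mean one, whatever the joint distribution of $X$. The entropy is largest when $X_1,Z_2,\ldots,Z_d$ are independent and the $Z_i$ are exponential, and it then equals $d-\sum_{i=2}^d\log\lambda_i$.
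\end{ex*}

Our proof follows this example. For any vector of order statistics $X$ with marginals $\bF$ and a density, the interval $(X_{i-1},X_i]$ covers a given point $t$ with probability $\bF_{i-1}(t)-\bF_i(t)$, which is the denominator of $\ell_i(t)$. Hence $Z_i=\int_{X_{i-1}}^{X_i}\ell_i$ always has mean one, and the mean of $\log f_\bF(X)$ depends only on $\bF$. If $X$ has cdf $F$ and density $f$, this gives:
\begin{equation}\label{eq:main}
H(F)=d-1+\sum_{i=1}^d H(\bF_i)-\cj(\bF)-D(f\,|\,f_\bF),
\end{equation}
with $D$ the Kullback--Leibler divergence. Both parts of the theorem follow from \eqref{eq:main}.

Checking a candidate maximizer by means of $D\geq 0$ is a classical method, see Csisz\'ar~\cite{Cs} and Cover and Thomas~\cite[Chapter~12]{CT}. The candidate $f_\bF$ is taken from \cite{BDDF}, where the mean of $Z_i$ under $f_\bF$ is also computed. The simplification comes from computing this mean for all competitors at once, by Tonelli's theorem. We never split $Z_i$ into a function of $X_i$ and a function of $X_{i-1}$, so no integrability of such terms and no boundary term has to be controlled. For the same reason, the case $\cj(\bF)=+\infty$ needs no separate argument. No result of the papers quoted above is used.

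Section~\ref{sec:not} fixes the notations. Section~\ref{sec:os} contains the two facts on order statistics that we need, Lemma~\ref{lem:cross} and Proposition~\ref{prop:density}. The theorem is deduced from them in Section~\ref{sec:max}. Section~\ref{sec:proofs} gives the proofs of Proposition~\ref{prop:density} and of a complement on densities of product form. The notations are listed in Section~\ref{sec:overview}.

\section{Notations and definitions}\label{sec:not}

\subsection{Order statistics}
We fix $d\ge2$ and $\bF$ satisfying \eqref{eq:order}, and write $\LOS$ for the set of cdf's of order statistics with marginals $\bF$. The next definitions apply when each $\bF_i$ has a density $\ff_i$, which is the case as soon as one element of $\LOS$ has a density. For $2\le i\le d$, let:
\begin{equation}\label{eq:def-Delta}
\Delta_i=\bF_{i-1}-\bF_i,\qquad \Psi_i=\{t\in\R;\ \Delta_i(t)>0\},\qquad
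\ell_i=\begin{cases}\ff_i/\Delta_i&\text{on }\Psi_i,\\ 0&\text{elsewhere.}\end{cases}
\end{equation}
The function $\Delta_i$ is continuous, takes values in $[0,1]$ and tends to $0$ at $\pm\infty$. Thus $\Psi_i$ is a countable union of disjoint open intervals, its components, on which $\ell_i$ is locally integrable. With $\e^{-\infty}=0$, we set:
\begin{equation}\label{eq:def-f}
k_i(s,t)=\ell_i(t)\,\e^{-\int_s^t\ell_i}\,\ind_{\{s\le t,\ (s,t)\subset\Psi_i\}}
\quad\text{and}\quad
f_\bF(x)=\ff_1(x_1)\prod_{i=2}^d k_i(x_{i-1},x_i).
\end{equation}
This is the function $f_\bF$ of the Introduction. We also write $\ff^\otimes(x)=\prod_{i=1}^d\ff_i(x_i)$.

\subsection{Entropy}\label{sec:entropy}
Let $f$ and $g$ be probability densities on $\R^d$, and let $X$ have density $f$. The Kullback--Leibler divergence is:
\[
D(f\,|\,g)=\E\left[\log\frac{f(X)}{g(X)}\right].
\]
Apply the inequality $-\log u\ge1-u$, which is strict for $u\neq1$, to $u=g(X)/f(X)$, whose mean is at most $1$. This shows that $\log(f(X)/g(X))$ has an integrable negative part, and gives Gibbs' inequality:
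\begin{equation}\label{eq:gibbs}
D(f\,|\,g)\in[0,+\infty],\quad\text{and}\quad D(f\,|\,g)=0\ \text{ if and only if }\ f=g\ \text{ a.e.}
\end{equation}

Suppose that $X$ has cdf $F$ with marginals $\bF$. Our convention $H(\bF_i)\in[-\infty,+\infty)$ means that $\log\ff_i(X_i)$ has an integrable negative part. The expectation is additive on random variables with this property. As $\log f(X)=\sum_{i}\log \ff_i(X_i)+\log(f(X)/\ff^\otimes(X))$ a.s., we obtain the usual decomposition, in $[-\infty,+\infty)$:
\begin{equation}\label{eq:decomp}
H(F)=\sum_{i=1}^dH(\bF_i)-D(f\,|\,\ff^\otimes).
\end{equation}

\section{Absolutely continuous order statistics with given marginals}\label{sec:os}

In this Section we show that $\LOS$ contains a cdf with a density if and only if the densities $\ff_i$ exist and:
\begin{equation}\label{eq:C}
\int_{\Psi_i}\ff_i=1\quad\text{for }2\le i\le d.
\end{equation}
This criterion and the restriction on the support in the next Lemma are known, see \cite{BDDF,DL,JR}. The key point for us is \eqref{eq:mean}.

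\begin{lem}\label{lem:cross}
Let $X$ have a cdf in $\LOS$ and a density, and let $2\le i\le d$. Then a.s.\ $X_{i-1}<X_i$ and $(X_{i-1},X_i]\subset\Psi_i$. In particular \eqref{eq:C} holds. Moreover:
\begin{equation}\label{eq:mean}
\E[Z_i]=1,\quad\text{where}\quad Z_i=\int_{X_{i-1}}^{X_i}\ell_i(t)\,dt.
\end{equation}
\end{lem}

\begin{proof}
Since $X$ is ordered and has a density, a.s.\ $X_{i-1}<X_i$, and for $t\in\R$:
\begin{equation}\label{eq:cross}
\P(X_{i-1}<t\le X_i)=\P(X_{i-1}<t)-\P(X_i<t)=\Delta_i(t).
\end{equation}
For $r$ rational, let $z_r$ be the smallest zero of $\Delta_i$ in $[r,+\infty)$, if there is one. By \eqref{eq:cross}, a.s.\ $(X_{i-1},X_i]$ contains none of these countably many points. It then contains no zero $z$ of $\Delta_i$, since otherwise it would contain $z_r$ for any rational $r\in(X_{i-1},z)$. In particular a.s.\ $X_i\in\Psi_i$, which is \eqref{eq:C}. Finally, Tonelli's theorem and \eqref{eq:cross} give:
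\[
\E[Z_i]=\int_\R\ell_i(t)\Delta_i(t)\,dt=\int_{\Psi_i}\ff_i=1.\qedhere
\]
\end{proof}

The converse is the next Proposition, which corresponds to \cite[Remark~5.5]{BDDF}. It amounts to integrating the linear equation $\Delta_i'+\ell_i\Delta_i=\ff_{i-1}$ on $\Psi_i$, which is done in Section~\ref{sec:proof-density}.

\begin{prop}\label{prop:density}
Assume that the densities $\ff_i$ exist and satisfy \eqref{eq:C}. Then $f_\bF$ is the density of a cdf $F_\bF\in\LOS$.
\end{prop}

\section{Maximum entropy distribution}\label{sec:max}

We first compute the last term of \eqref{eq:decomp}. The entropies of the marginals play no role in this step.

\begin{prop}\label{prop:identity}
Let $F\in\LOS$ have a density $f$. Then $f_\bF$ is a probability density, and we have, in $[0,+\infty]$:
\begin{equation}\label{eq:identity}
D(f\,|\,\ff^\otimes)=D(f\,|\,f_\bF)+\cj(\bF)-(d-1).
\end{equation}
\end{prop}

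\begin{proof}
The first assertion follows from Lemma~\ref{lem:cross} and Proposition~\ref{prop:density}. Let $X$ have density $f$. By Lemma~\ref{lem:cross} and \eqref{eq:def-f}, a.s.\ $f_\bF(X)=\ff^\otimes(X)\prod_{i=2}^d \e^{-Z_i}/\Delta_i(X_i)$, and all the factors are positive and finite. Hence a.s.:
\[
\log\frac{f(X)}{\ff^\otimes(X)}=\log\frac{f(X)}{f_\bF(X)}+\sum_{i=2}^d\bigl|\log\Delta_i(X_i)\bigr|-\sum_{i=2}^dZ_i .
\]
On the right, the first term has an integrable negative part, the first sum is non-negative with mean $\cj(\bF)$, and the second sum is integrable with mean $d-1$ by \eqref{eq:mean}. Taking expectations gives \eqref{eq:identity}.
\end{proof}

\begin{theo}\label{theo:main}
Let $\bF$ satisfy \eqref{eq:order}, with $H(\bF_i)\in[-\infty,+\infty)$ for $1\le i\le d$.
\begin{itemize}
\item[(a)] If $\cj(\bF)=+\infty$ or some $H(\bF_i)$ equals $-\infty$, then $H=-\infty$ on $\LOS$.
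\item[(b)] Otherwise, $f_\bF$ is the density of a cdf $F_\bF\in\LOS$, this cdf is the only maximizer of $H$ on $\LOS$, and:
\[
H(F_\bF)=d-1+\sum_{i=1}^dH(\bF_i)-\cj(\bF)>-\infty .
\]
\end{itemize}
\end{theo}

\begin{proof}
Set $M=d-1+\sum_{i=1}^dH(\bF_i)-\cj(\bF)$, and let $F\in\LOS$. If $F$ has no density, then $H(F)=-\infty$. If it has a density $f$, then \eqref{eq:decomp} and \eqref{eq:identity} give \eqref{eq:main}, that is:
\[
H(F)=M-D(f\,|\,f_\bF).
\]
In case (a), we have $M=-\infty$, and so $H(F)=-\infty$.

In case (b), $M$ is finite and the densities $\ff_i$ exist. Condition \eqref{eq:C} holds because $\cj(\bF)$ is finite and $|\log\Delta_i|=+\infty$ outside $\Psi_i$. By Proposition~\ref{prop:density}, $f_\bF$ is the density of some $F_\bF\in\LOS$. Then \eqref{eq:gibbs} shows that $H(F)\le M$, with equality if and only if $F=F_\bF$.
\end{proof}

\begin{rem}\label{rem:infty}
The value $H(\bF_i)=+\infty$ has to be excluded. Take $d=2$ and, for $n\ge1$, pairwise disjoint intervals $A_n\subset(-\infty,0)$ and $B_n\subset(0,+\infty)$ of lengths $\exp(-2^n)$ and $\exp(2^n)$. The density $\sum_{n}2^{-n}\ind_{A_n\times B_n}$ has entropy $2\log2$, while its marginals satisfy $H(\bF_1)=-\infty$ and $H(\bF_2)=+\infty$. So (a) fails. Now keep $\bF_2$ and let $\bF_1$ be uniform on $(-1,0)$. Then $\cj(\bF)=1$, every distribution with these marginals is ordered, and all those for which $f/\ff^\otimes$ is bounded have entropy $+\infty$. So the uniqueness in (b) fails.
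\end{rem}

\begin{rem}
Proposition~\ref{prop:identity} remains available when some $H(\bF_i)$ is infinite or undefined. For any absolutely continuous marginals with $\cj(\bF)<+\infty$, it shows that $f_\bF$ is the only minimizer of $D(f\,|\,\ff^\otimes)$ among the densities of elements of $\LOS$. One may also measure entropies relative to a probability density $h$ on $\R$, replacing $H(F)$ by $-D(f\,|\,h^{\otimes d})$ and $H(\bF_i)$ by $-D(\ff_i\,|\,h)$. These always lie in $[-\infty,0]$, and \eqref{eq:decomp} and Theorem~\ref{theo:main} hold for them with the same proofs.
\end{rem}

In \cite{BDDF}, the maximizer is identified through its product form. We did not need this characterization, which is \cite[Corollary~5.7]{BDDF} and, for $d=2$, goes back to \cite{Ke}. For completeness, we derive it from Lemma~\ref{lem:cross} and \eqref{eq:cross} in Section~\ref{sec:proof-product}.

\begin{cor}\label{cor:product}
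Suppose that $F\in\LOS$ has a density of the form $\ind_{L^\bF}(x)\prod_{i=1}^dh_i(x_i)$, with $h_i$ measurable and non-negative. Then $F=F_\bF$.
\end{cor}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:density}}\label{sec:proof-density}
Fix $2\le i\le d$, and let $t$ belong to a component $(a,b)$ of $\Psi_i$. The function $s\mapsto\Delta_i(s)\e^{-\int_s^t\ell_i}$ is locally absolutely continuous on $(a,t]$. Since $\Delta_i'+\ell_i\Delta_i=\ff_{i-1}$ a.e.\ on $\Psi_i$, its derivative is a.e.\ $\ff_{i-1}(s)\e^{-\int_s^t\ell_i}$. It is bounded by $\Delta_i(s)$, so it tends to $0$ as $s\downarrow a$, whether $a$ is finite or not. Therefore:
\begin{equation}\label{eq:transport}
\int_\R\ff_{i-1}(s)k_i(s,t)\,ds=\ell_i(t)\int_a^t\ff_{i-1}(s)\e^{-\int_s^t\ell_i}\,ds=\ell_i(t)\Delta_i(t)=\ff_i(t).
\end{equation}
Outside $\Psi_i$, the first term of \eqref{eq:transport} vanishes, and the last one vanishes a.e.\ by \eqref{eq:C}. So these two terms agree for a.e.\ $t\in\R$.

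Let $m_i(s)=\int_\R k_i(s,t)\,dt$. For $s$ in a component $(a,b)$, we have $m_i(s)=1-\e^{-\int_s^b\ell_i}\le1$. Outside $\Psi_i$ we have $m_i=0$, except perhaps at the countably many left endpoints of components. Integrating \eqref{eq:transport} over $t\in\R$ gives $\int\ff_{i-1}m_i=1$. Hence $m_i(s)=1$ for $\bF_{i-1}(ds)$-a.e.\ $s$.

Now take a probability density on $\R^{i-1}$ with marginals $\ff_1,\ldots,\ff_{i-1}$, and multiply it by $k_i(x_{i-1},x_i)$. By the last paragraph, the result is a probability density on $\R^i$ with the same first $i-1$ marginals. By \eqref{eq:transport}, its last marginal is $\ff_i$. Starting from $\ff_1$, we get by induction that $f_\bF$ is a probability density with marginals $\ff_1,\ldots,\ff_d$. It vanishes unless $x_1\le\cdots\le x_d$, so its cdf belongs to $\LOS$.\qed

\subsection{Proof of Corollary~\ref{cor:product}}\label{sec:proof-product}
We follow the computation of \cite[Section~6.6]{BDDF}, one pair of coordinates at a time. Let $X$ have cdf $F$ and fix $2\le i\le d$. Integrating out the last $d-i$ variables, we see that $(X_1,\ldots,X_i)$ has a density of the form:
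\[
g(x_1,\ldots,x_{i-1})\,v(x_i)\,\ind_{\{x_{i-1}\le x_i,\ (x_{i-1},x_i)\subset\Psi_i\}}.
\]
The density of $(X_{i-1},X_i)$ has the same form, with a function $u(x_{i-1})$ in place of $g$. These functions take values in $[0,+\infty]$, with $0\cdot\infty=0$.

On a component $(a,b)$ of $\Psi_i$, set $U(t)=\int_a^tu$ and $V(t)=\int_t^bv$. Then \eqref{eq:cross} reads $\Delta_i=UV$, so $U$ and $V$ are positive and finite on $(a,b)$. We also have $\ff_i=Uv$, and thus $\ell_i=v/V=-(\log V)'$, a.e.\ on $(a,b)$. For $s\in(a,b)$ and a.e.\ $t$, this gives:
\[
k_i(s,t)=\frac{v(t)}{V(s)}\,\ind_{(s,b)}(t).
\]
The right-hand side is the conditional density of $X_i$ given $(X_1,\ldots,X_{i-1})$, when $X_{i-1}=s$. By Lemma~\ref{lem:cross}, a.s.\ $X_{i-1}$ lies in a component of $\Psi_i$ or is the left endpoint of one, and the latter event has probability zero. Multiplying the conditional densities, we find that $X$ has density $f_\bF$.\qed

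\section{Overview of the notations}\label{sec:overview}

\begin{itemize}
\item[-] $\bF_i$, $\ff_i$, $\ff^\otimes$: the prescribed marginal cdf's, their densities, and the product of these densities.
\item[-] $\LOS$: the cdf's of ordered random vectors with marginals $\bF$.
\item[-] $\Delta_i$, $\Psi_i$, $\ell_i$: the gap $\bF_{i-1}-\bF_i$, the set where it is positive, and the rate $\ff_i/\Delta_i$, see \eqref{eq:def-Delta}.
\item[-] $k_i$, $f_\bF$: the transition densities and the joint density of the maximizer, see \eqref{eq:def-f}.
\item[-] $Z_i$: the integral of $\ell_i$ from $X_{i-1}$ to $X_i$, see \eqref{eq:mean}.
\item[-] $H$, $\cj$, $L^\bF$: the entropy, the logarithmic integral of the gaps, and the set which carries $f_\bF$, see Section~\ref{sec:intro}.
\item[-] $D$: the Kullback--Leibler divergence, see Section~\ref{sec:entropy}.
\end{itemize}

\end{document}
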